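\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Restricted Weyl commutation relations]
{A short proof of the uniqueness theorem for the restricted Weyl
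commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Weyl commutation relations, deficiency indices, dissipative
operators, Green's identity, metric graphs}

\begin{abstract}
We give a short proof of the Makarov--Tsekanovski\u{\i} classification of
unitary groups and contraction semi-groups that satisfy the restricted Weyl
relations, in the case of deficiency indices $(1,1)$. Green's identity gives
the spectral measures of two deficiency elements with respect to the
generator of the group. The positivity of one of these measures produces the
list of metric graphs, and the measures themselves produce the unitary
equivalence. No characteristic functions, functional models or dilations are
used.
\end{abstract}

\maketitle

\section{Introduction}

By the Stone--von Neumann theorem \cite{vN}, two strongly continuous unitary
groups obeying the Weyl relations are, up to multiplicity, the groups of
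modulations and of translations in $L^2(\bbR)$. Uniqueness in this form is
lost when one of the groups is replaced by a semi-group. Namely, let
$U_t=e^{itB}$ be a unitary group and $V_s=e^{is\widehat A}$ a semi-group of
contractions satisfying the {\it restricted Weyl commutation relations}
\begin{equation}\label{weyl}
U_tV_s=e^{ist}V_sU_t,\qquad t\in\bbR,\quad s\ge0.
\end{equation}
Truncated translations on any interval give a solution, and the problem is
to describe all pairs $(\widehat A,B)$ up to mutual unitary equivalence.

These relations and their counterparts for symmetric operators were studied
by J{\o}rgensen and Muhly \cite{J,JM} and by Schm\"udgen \cite{Sch}; see
also \cite{MT16}. In particular, \cite{JM} dilates a solution of
\eqref{weyl} to a Weyl system and describes the characteristic function of
$\widehat A$. Makarov and Tsekanovski\u{\i} \cite[Theorem 13.12]{MT} solved
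the problem when $\widehat A$ is a non-selfadjoint extension of a prime
symmetric operator with deficiency indices $(1,1)$. They showed that
$(\widehat A,B)$ is equivalent to the momentum and position operators on a
metric graph of one of four types, and that the graph and the coefficient in
its vertex condition are unique. This is the central result of the first
part of \cite{MT}, and we know of no other proof of it.

The proof in \cite{MT} has several stages. The characteristic function of
$\widehat A$ is determined from its transformation law under translations
and a factorization of bounded analytic functions. The Liv\v{s}ic and
characteristic functions of the graph operators are then computed. A
functional model shows that the characteristic function is a complete
invariant, which identifies $\widehat A$. Finally, a separate uniqueness
theorem for the group $U_t$, with an exceptional case, identifies $B$.

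We prove the same theorem without any of these stages, by working with the
spectral theory of $B$ instead of that of $\widehat A$. The group $U_t$
moves the deficiency elements $g_\pm$ through deficiency subspaces, and it
multiplies each of two boundary values by a character. Green's identity
therefore gives the functions $(U_tg_\pm,g_\pm)$ and $(U_tg_+,g_-)$ in
closed form. They are Fourier transforms of piecewise exponential functions,
from which both the graph and the unitary equivalence can be read off.

The ingredients have precedents. Building a unitary map from the Gram matrix
of an orbit is von Neumann's method in \cite{vN}, and Gram matrices of
deficiency elements underlie the uniqueness theorems of Liv\v{s}ic \cite{L}
and of Kre\u{\i}n and Langer \cite{KL}. The action of a group on the
indefinite space of boundary values goes back to Phillips \cite{Ph}; for the
Weyl relations see \cite{J,JM,MT16}. Lemma \ref{total} is a variant of
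Kre\u{\i}n's criterion for primeness. The graphs of Section \ref{sgraph} are
those of \cite{MT}, and the functions $\phi_\pm$ are shifted and rescaled
versions of the deficiency elements listed in \cite[Section 4]{MT}. What we
add is the explicit formula of Theorem \ref{gram} and the observation that
it yields the whole classification. No result of \cite{MT} is used.

The paper is organized as follows.

$\bullet$ In Section \ref{sprel} we state the hypothesis and introduce the
boundary values.

$\bullet$ In Section \ref{sgram} we compute the spectral measures of the
deficiency elements.

$\bullet$ In Section \ref{sgraph} we realize these measures on metric
graphs.

$\bullet$ In Section \ref{smain} we prove the main result, Theorem
\ref{main}.

Inner products are linear in the first argument. A set is {\it total} if its
linear span is dense. We write $\one_{x<a}$ and $\one_{x>a}$ for the
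indicator functions of half-lines.

\section{Preliminaries and basic definitions}\label{sprel}

Symmetric operators are assumed to be densely defined. A symmetric operator
is {\it prime} if it has no non-zero invariant subspace in which it induces
a self-adjoint operator.

\begin{hypothesis}\label{hyp}
In a Hilbert space $\cH$, a strongly continuous unitary group $U_t=e^{itB}$
and a strongly continuous semi-group of contractions $V_s=e^{is\widehat A}$
satisfy \eqref{weyl}. The operator $\widehat A$ is not self-adjoint, and
$$
\dot A=\widehat A|_{\Dom(\widehat A)\cap\Dom(\widehat A^*)}
$$
is a prime symmetric operator with deficiency indices $(1,1)$.
\end{hypothesis}

Hypothesis \ref{hyp} is in force throughout this section and the next. Since
$i\widehat A$ generates a semi-group of contractions, $\widehat A$ is closed
and dissipative, that is, $\Im(\widehat Af,f)\ge0$, and $\widehat A+iI$ has
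a bounded inverse defined on all of $\cH$ \cite[Section II.3]{EN}.

For $f,h\in\Dom(\dot A)$ we have
$(\widehat A^*f,h)=(f,\dot Ah)=(\dot Af,h)$. Hence
$\dot A\subset\widehat A^*$, and the graph of $\dot A$ is the intersection
of the graphs of $\widehat A$ and $\widehat A^*$. So $\dot A$ is closed, and
both $\widehat A$ and $\widehat A^*$ are restrictions of $\dot A^*$.

Put $\cN_z=\Ker(\dot A^*-zI)$. From the theory of closed symmetric operators
\cite[Section X.1]{RS} we need the equalities
$\Ran(\dot A\pm iI)=\cN_{\pm i}^\perp$ and von Neumann's formula
$$
\Dom(\dot A^*)=\Dom(\dot A)\dotplus\cN_i\dotplus\cN_{-i},
$$
where the sum is orthogonal in the graph inner product. On $\Dom(\dot A^*)$
consider the Hermitian form
$$
[f,h]=\frac1i\big\{(\dot A^*f,h)-(f,\dot A^*h)\big\}.
$$
It vanishes if either argument lies in $\Dom(\dot A)$, and
\begin{equation}\label{eigen}
[f,h]=\frac{z-\overline w}{i}\,(f,h),\qquad f\in\cN_z,\quad h\in\cN_w.
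\end{equation}

\begin{lemma}\label{boundary}
There are a number $\varkappa\in[0,1)$, non-zero elements
$g_\pm\in\cN_{\pm i}$ of equal norm, and linear functionals $\Gamma_\pm$ on
$\Dom(\dot A^*)$, bounded in the graph norm, such that
\begin{gather}
\Gamma_\pm g_\pm=1,\qquad \Gamma_\mp g_\pm=\varkappa,\label{values}\\
[f,h]=\Gamma_+f\,\overline{\Gamma_+h}-\Gamma_-f\,\overline{\Gamma_-h},
\label{green}\\
\Dom(\widehat A)=\Ker\Gamma_-,\qquad\Dom(\widehat A^*)=\Ker\Gamma_+.
\label{kernels}
\end{gather}
\end{lemma}

\begin{proof}
Take non-zero $g_\pm\in\cN_{\pm i}$ of equal norm. Since $\widehat A+iI$ is
bijective and $\dot A+iI$ is not onto, we have $g_-\notin\Dom(\widehat A)$
and $\widehat A\ne\dot A$. By von Neumann's formula,
$$
\Dom(\widehat A)=\Dom(\dot A)\dotplus\bbC\,(g_+-\varkappa g_-)
$$
for some $\varkappa$, and changing the phase of $g_-$ we make
$\varkappa\ge0$. For $f=f_0+\alpha g_++\beta g_-$ with
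$f_0\in\Dom(\dot A)$, formula \eqref{eigen} gives
$$
2\Im(\dot A^*f,f)=[f,f]=2\|g_+\|^2\big(|\alpha|^2-|\beta|^2\big).
$$
As $\widehat A$ is dissipative, $\varkappa\le1$. If $\varkappa=1$, then
$\widehat A$ is symmetric and so equals $\dot A$, which is false.

Now rescale $g_\pm$ so that $2\|g_\pm\|^2=1-\varkappa^2$, and set
$$
\Gamma_+f=\alpha+\varkappa\beta,\qquad\Gamma_-f=\varkappa\alpha+\beta.
$$
Then $[f,f]=|\Gamma_+f|^2-|\Gamma_-f|^2$, and \eqref{green} follows by
polarization. The boundedness, \eqref{values} and the first equality in
\eqref{kernels} are clear. Finally, $h\in\Dom(\dot A^*)$ belongs to
$\Dom(\widehat A^*)$ if and only if
$0=[g_+-\varkappa g_-,h]=(1-\varkappa^2)\overline{\Gamma_+h}$.
\end{proof}

\section{The commutation relations and the spectral measures}\label{sgram}

Comparing generators in $U_tV_sU_t^*=e^{ist}V_s$, we get
$U_t\widehat AU_t^*=\widehat A+tI$, with equality of domains. The same
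relation then holds for $\widehat A^*$, for $\dot A$ and for $\dot A^*$.
Consequently $U_t$ preserves all four domains and the form $[\cdot,\cdot]$,
and
\begin{equation}\label{orbit}
U_tg_\pm\in\cN_{\pm i-t},\qquad t\in\bbR.
\end{equation}

\begin{lemma}\label{total}
The elements $U_tg_\pm$, $t\in\bbR$, form a total set in $\cH$.
\end{lemma}

\begin{proof}
Let $\cK$ be their orthogonal complement and let $w\in\{i,-i\}$. By
\eqref{orbit},
$$
((\dot A-wI)h,U_tg_\pm)=(\mp i-t-w)\,(h,U_tg_\pm),\qquad h\in\Dom(\dot A).
$$
The scalar factor is non-zero for $t\ne0$. By continuity in $t$, it follows
that $h\in\cK$ if and only if $(\dot A-wI)h\in\cK$. Also,
$\cK\subset\{g_+,g_-\}^\perp\subset\Ran(\dot A-wI)$. Thus both operators
$\dot A\pm iI$ map $\cK\cap\Dom(\dot A)$ onto $\cK$. This domain is dense in
$\cK$: if $f=(\dot A+iI)h$, with $h$ in the domain, is orthogonal to it,
then $\|h\|^2=\Im(f,h)=0$. Hence $\dot A$ induces a self-adjoint operator in
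$\cK$, and $\cK=\{0\}$ by primeness.
\end{proof}

\begin{lemma}\label{char}
There are $\mu,\nu\in\bbR$ such that
\begin{equation}\label{cov}
\Gamma_+U_t=e^{it\nu}\Gamma_+,\qquad\Gamma_-U_t=e^{it\mu}\Gamma_-,\qquad
t\in\bbR.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{kernels}, $U_t$ preserves the kernels of $\Gamma_\pm$. So
$\Gamma_\pm U_t=\chi_\pm(t)\Gamma_\pm$ with scalars satisfying
$\chi_\pm(t+s)=\chi_\pm(t)\chi_\pm(s)$. The equality $[U_tf,U_tf]=[f,f]$ for
$f=g_\pm-\varkappa g_\mp$ gives $|\chi_\pm(t)|=1$. By \eqref{orbit}, the map
$t\mapsto U_tg_\pm$ is continuous in the graph norm, so
$\chi_\pm(t)=\Gamma_\pm U_tg_\pm$ is continuous. Thus $\chi_\pm$ are
continuous unitary characters of $\bbR$.
\end{proof}

The next formula is the heart of the proof.

\begin{theorem}\label{gram}
Let $c=\varkappa e^{\nu-\mu}$. Then
\begin{equation}\label{fourier}
(U_tg_a,g_b)=\int_\bbR e^{itx}\rho_{ab}(x)\,dx,\qquad a,b\in\{+,-\},
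\end{equation}
where
\begin{equation}\label{rho}
\begin{aligned}
\rho_{++}(x)&=e^{2(x-\nu)}\big(\one_{x<\nu}-c^2\,\one_{x<\mu}\big),\\
\rho_{--}(x)&=e^{2(\mu-x)}\big(\one_{x>\mu}-c^2\,\one_{x>\nu}\big),\\
\rho_{+-}(x)=\rho_{-+}(x)&=e^{\mu-\nu}\,c\,
\big(\one_{x<\nu}-\one_{x<\mu}\big).
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Evaluate $[U_tg_a,g_b]$ once by \eqref{eigen} and \eqref{orbit}, and once by
\eqref{values}, \eqref{green} and \eqref{cov}. This gives
\begin{align*}
(2+it)\,(U_tg_+,g_+)&=e^{it\nu}-\varkappa^2e^{it\mu},\\
(2-it)\,(U_tg_-,g_-)&=e^{it\mu}-\varkappa^2e^{it\nu},\\
it\,(U_tg_+,g_-)=it\,(U_tg_-,g_+)&=\varkappa\,(e^{it\nu}-e^{it\mu}).
\end{align*}
Since
$$
\frac{e^{it\lambda}}{2+it}=\int_{-\infty}^\lambda e^{itx}e^{2(x-\lambda)}dx,
\qquad
\frac{e^{it\lambda}}{2-it}=\int_\lambda^\infty e^{itx}e^{2(\lambda-x)}dx,
$$
and $(e^{it\nu}-e^{it\mu})/(it)=\int_\mu^\nu e^{itx}dx$, we obtain
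\eqref{fourier} for $t\ne0$, and by continuity for $t=0$.
\end{proof}

\begin{corollary}\label{cases}
The triple $(\mu,\nu,c)$ is in exactly one of the following cases:
\begin{equation}\label{list}
\begin{array}{llll}
\mathrm{I}^*: & \mu\ne\nu,\ c=0; \qquad &
\mathrm{I}: & \mu=\nu,\ 0\le c<1;\\[2pt]
\mathrm{II}: & \mu<\nu,\ c=1; &
\mathrm{III}: & \mu<\nu,\ 0<c<1.
\end{array}
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{fourier} and the uniqueness of Fourier transforms,
$\rho_{++}(x)\,dx$ is the spectral measure of $g_+$ with respect to $B$.
Hence $\rho_{++}\ge0$ almost everywhere. For $x<\min\{\mu,\nu\}$ this says
that $c\le1$. If $\nu<\mu$, then for $\nu<x<\mu$ it says that $c=0$. If
$\mu=\nu$, then $c=\varkappa<1$.
\end{proof}

\section{The differentiation operator on metric graphs}\label{sgraph}

A metric graph $\bbY$ is here a disjoint union of intervals, its edges. A
function on $\bbY$ is written as $f=(f_1,f_2,\dots)$, with one component for
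each edge in the order listed. The spaces $L^2(\bbY)$ and $W_2^1(\bbY)$ are
the direct sums of the corresponding spaces over the edges. We put
$k'=\sqrt{1-k^2}$.

\begin{definition}[{\cite[Definition 13.6]{MT}}]\label{canon}
The {\it canonical pair} $(\widehat\cP,\cQ)$ on $\bbY$ with the {\it quantum
gate coefficient} $k$ consists of the operator $\widehat\cP=i\frac d{dx}$,
defined on those $f\in W_2^1(\bbY)$ that satisfy the vertex condition below,
and the operator $\cQ$ of multiplication by $x$ in $L^2(\bbY)$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\text{Case}&\bbY&k&\text{condition at }x=\mu\\ \hline
\mathrm{I}^*&(-\infty,\nu)\sqcup(\mu,\infty),\ \mu\ne\nu&k=0&f_2=0\\
\mathrm{I}&(-\infty,\mu)\sqcup(\mu,\infty)&0\le k<1&f_2=kf_1\\
\mathrm{II}&(\mu,\nu),\ \mu<\nu&k=0&f_1=0\\
\mathrm{III}&(-\infty,\mu)\sqcup(\mu,\infty)\sqcup(\mu,\nu),\ \mu<\nu&0<k<1&
f_2=kf_1,\ f_3=k'f_1
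\end{array}
$$
The {\it canonical triple} is $(\dot\cP,\widehat\cP,\cQ)$, where $\dot\cP$
is the restriction of $\widehat\cP$ to
$\Dom(\widehat\cP)\cap\Dom(\widehat\cP^*)$.
\end{definition}

Put $\nu=\mu$ in Case I. Put $c=1$ in Case II and $c=k$ in the other cases.
This sets up a bijection between the pairs $(\bbY,k)$ and the triples
$(\mu,\nu,c)$ in \eqref{list}. We call $(\mu,\nu,c)$ the {\it parameters} of
the canonical pair.

In this section $\varkappa=ce^{\mu-\nu}$, so that $0\le\varkappa<1$, and
$\rho_{ab}$ are the functions \eqref{rho} formed with these parameters.
Define $\phi_\pm\in W_2^1(\bbY)$ by
$$
\phi_+(x)=e^{x-\nu}p,\qquad\phi_-(x)=e^{\mu-x}q,
$$
where $p$ and $q$ are constant on each edge:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
&\mathrm{I}^*&\mathrm{I}&\mathrm{II}&\mathrm{III}\\ \hline
p&(1,0)&(k',0)&1&(k',0,1)\\
q&(0,1)&(0,-k')&1&(0,-k',k)
\end{array}
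$$

\begin{lemma}\label{model}
For every canonical pair the following hold.
\begin{itemize}
\item[(i)] $(e^{it\cQ}\phi_a,\phi_b)=\int_\bbR e^{itx}\rho_{ab}(x)\,dx$ for
$a,b\in\{+,-\}$.
\item[(ii)] The elements $e^{it\cQ}\phi_\pm$, $t\in\bbR$, form a total set
in $L^2(\bbY)$.
\item[(iii)] $\phi_+-\varkappa\phi_-\in\Dom(\widehat\cP)$.
\item[(iv)] The operator $\widehat\cP$ is closed and dissipative. If
$f\in\Dom(\widehat\cP)$ and $\Im(\widehat\cP f,f)=0$, then
$(\widehat\cP f,\phi_\pm)=(f,\pm i\phi_\pm)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\langle f,h\rangle(x)=\sum_j f_j(x)\overline{h_j(x)}$, where the sum
is over the edges containing $x$.

(i). From the table, for $x\ne\mu,\nu$,
\begin{gather*}
\langle p,p\rangle=\one_{x<\nu}-c^2\one_{x<\mu},\qquad
\langle q,q\rangle=\one_{x>\mu}-c^2\one_{x>\nu},\\
\langle p,q\rangle=c\,(\one_{x<\nu}-\one_{x<\mu}).
\end{gather*}
That is, $\langle\phi_a,\phi_b\rangle=\rho_{ab}$.

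(ii). If $f$ is orthogonal to all these elements, then the integrable
functions $\langle f,\phi_\pm\rangle$ have zero Fourier transforms. So
$\langle f,p\rangle=\langle f,q\rangle=0$ almost everywhere. Where only one
edge contains $x$, one of $p$, $q$ is non-zero on it. Where two edges
contain $x$, the values of $p$ and $q$ are $(1,0)$ and $(0,1)$ in Case
I$^*$, and $(0,1)$ and $(-k',k)$ in Case III, so they span $\bbC^2$. Hence
$f=0$.

(iii). At $x=\mu$ the function $\phi_+-\varkappa\phi_-$ takes the value
$e^{\mu-\nu}(p-cq)$. In the four cases $p-cq$ equals $(1,0)$, $k'(1,k)$, $0$
and $k'(1,k,k')$, respectively, so the vertex condition holds.

(iv). The domain of $\widehat\cP$ is closed in $W_2^1(\bbY)$, so
$\widehat\cP$ is closed. For $f\in\Dom(\widehat\cP)$ and $h\in W_2^1(\bbY)$,
integration by parts shows that $\frac1i\{(\widehat\cP f,h)-(f,ih')\}$
equals
$$
\begin{cases}
f_1(\nu)\,\overline{h_1(\nu)}&\text{in Cases I$^*$ and II},\\
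f_1(\nu)\,\overline{(h_1-kh_2)(\nu)}&\text{in Case I},\\
f_3(\nu)\,\overline{h_3(\nu)}+f_1(\mu)\,\overline{(h_1-kh_2-k'h_3)(\mu)}
&\text{in Case III}.
\end{cases}
$$
The second term in Case III vanishes for $h=f$ and for $h=\phi_\pm$. Let
$\gamma$ denote $f_3(\nu)$ in Case III and $f_1(\nu)$ otherwise. Taking
$h=f$, we see that $2\Im(\widehat\cP f,f)$ equals $(1-k^2)|\gamma|^2$ in
Case I and $|\gamma|^2$ otherwise. Thus $\widehat\cP$ is dissipative, and
$\Im(\widehat\cP f,f)=0$ implies $\gamma=0$. In that event, taking
$h=\phi_\pm$ gives
$(\widehat\cP f,\phi_\pm)=(f,i\phi_\pm')=(f,\pm i\phi_\pm)$.
\end{proof}

\section{Main result}\label{smain}

Two tuples of operators are {\it mutually unitarily equivalent} if a single
unitary map carries each operator of the first to the corresponding operator
of the second. We begin with uniqueness.

\begin{lemma}\label{unique}
Assume Hypothesis \ref{hyp} and let $(\mu,\nu,c)$ be as in Theorem
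\ref{gram}. If $(\widehat A,B)$ is mutually unitarily equivalent to the
canonical pair with parameters $(\mu_0,\nu_0,c_0)$, then
$(\mu_0,\nu_0,c_0)=(\mu,\nu,c)$.
\end{lemma}

\begin{proof}
Use the equivalence to identify $(\widehat A,B)$ with that canonical pair.
Let $\phi_\pm$ and $\varkappa_0=c_0e^{\mu_0-\nu_0}$ be the data attached to
it in Section \ref{sgraph}. Since $\dot A$ is symmetric, Lemma
\ref{model}\,(iv) gives $\phi_\pm\in\cN_{\pm i}$. By Lemma
\ref{model}\,(i), $2\|\phi_\pm\|^2=1-\varkappa_0^2$. Hence
$\phi_\pm=\alpha_\pm g_\pm$ with $|\alpha_+|=|\alpha_-|\ne0$. By Lemma
\ref{model}\,(iii),
$$
0=\Gamma_-(\phi_+-\varkappa_0\phi_-)=\alpha_+\varkappa-\alpha_-\varkappa_0,
$$
so $\varkappa_0=\varkappa$.

Next, the spectral measures of $\phi_\pm$ and $g_\pm$ with respect to $B$
are proportional. In each case of \eqref{list}, the support of $\rho_{++}$
has the right end-point $\nu$, and the support of $\rho_{--}$ has the left
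end-point $\mu$. By Theorem \ref{gram} and Lemma \ref{model}\,(i), it
follows that $\nu_0=\nu$ and $\mu_0=\mu$. Therefore $c_0=c$ as well.
\end{proof}

\begin{theorem}[{Makarov--Tsekanovski\u{\i} \cite[Theorem 13.12]{MT}}]
\label{main}
Assume Hypothesis \ref{hyp}. Then there is exactly one pair $(\bbY,k)$ in
Cases I$^*$, I, II, III of Definition \ref{canon} for which $(\widehat A,B)$
is mutually unitarily equivalent to the canonical pair $(\widehat\cP,\cQ)$
on $\bbY$ with the quantum gate coefficient $k$. The same unitary map takes
the triple $(\dot A,\widehat A,B)$ to $(\dot\cP,\widehat\cP,\cQ)$.
\end{theorem}

\begin{proof}
By Corollary \ref{cases}, the numbers $(\mu,\nu,c)$ of Theorem \ref{gram}
are the parameters of a canonical pair $(\widehat\cP,\cQ)$. By Lemma
\ref{unique}, no other canonical pair can be equivalent to $(\widehat A,B)$.

Theorem \ref{gram} and Lemma \ref{model}\,(i) show that the families
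$\{U_tg_\pm\}$ and $\{e^{it\cQ}\phi_\pm\}$ have the same Gram matrix. Both
are total, by Lemmas \ref{total} and \ref{model}\,(ii). Hence there is a
unitary map $\cW:\cH\to L^2(\bbY)$ with
$$
\cW U_tg_\pm=e^{it\cQ}\phi_\pm,\qquad t\in\bbR.
$$
Clearly $\cW U_t=e^{it\cQ}\cW$, that is, $\cW B\cW^{-1}=\cQ$.

It remains to identify $\widehat A$. Consider the elements
$$
h_t^+=U_tg_+-\varkappa e^{it\mu}g_-,\qquad h_t^-=U_tg_--e^{it\mu}g_-.
$$
By \eqref{values} and \eqref{cov}, they lie in
$\Ker\Gamma_-=\Dom(\widehat A)$. By \eqref{orbit},
\begin{equation}\label{action}
(\widehat A+iI)h_t^+=(2i-t)\,U_tg_+,\qquad
(\widehat A+iI)h_t^-=-t\,U_tg_-.
\end{equation}
The right-hand sides form a total set and $(\widehat A+iI)^{-1}$ is bounded.
So the elements $h_t^\pm$ span a core for $\widehat A$. Their images are
\begin{align*}
\cW h_t^+&=(e^{itx}-e^{it\mu})\phi_++e^{it\mu}(\phi_+-\varkappa\phi_-),\\
\cW h_t^-&=(e^{itx}-e^{it\mu})\phi_-.
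\end{align*}
These lie in $\Dom(\widehat\cP)$, by Lemma \ref{model}\,(iii) and because
$e^{itx}-e^{it\mu}$ vanishes at $x=\mu$. Differentiating and using
$\phi_\pm'=\pm\phi_\pm$, we find
$$
(\widehat\cP+iI)\cW h_t^+=(2i-t)\,e^{itx}\phi_+,\qquad
(\widehat\cP+iI)\cW h_t^-=-t\,e^{itx}\phi_-.
$$
Comparison with \eqref{action} shows that $\widehat\cP\cW=\cW\widehat A$ on
the core. As $\widehat\cP$ is closed,
$\cW\widehat A\cW^{-1}\subset\widehat\cP$. Now $\widehat A+iI$ is onto,
while $\widehat\cP+iI$ is injective because $\widehat\cP$ is dissipative.
Hence $\cW\widehat A\cW^{-1}=\widehat\cP$.

Taking adjoints gives $\cW\widehat A^*\cW^{-1}=\widehat\cP^*$, and therefore
$\cW\dot A\cW^{-1}=\dot\cP$.
\end{proof}

\begin{remark}
Two conventions in \cite{MT} need a comment. First, Hypothesis 13.1 there
prints the relations as $V_sU_t=e^{ist}U_tV_s$, whereas the Introduction
there has \eqref{weyl}. The canonical pairs satisfy \eqref{weyl}; for the
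opposite sign, Theorem \ref{main} applies to $(\widehat A,-B)$. Second,
Definition 13.6 there asks for $k>0$ in Case I, but the value $k=0$ does
occur and is included in the proof given there. We have allowed it from the
start.
\end{remark}

\begin{remark}
The proof gives each invariant a direct meaning. The vertex $\nu$ is the top
of the support of the spectral measure of $g_+$ with respect to $B$, and
$\mu$ is the bottom of the support for $g_-$. The number
$c\,e^{\mu-\nu}$ is the modulus of the von Neumann parameter of
$\widehat A$. The case $c=0$, in which the eigenvalues of $\widehat A$ fill
the upper half-plane and which is treated separately in \cite{MT}, needs no
separate argument here.
\end{remark}

\end{document}
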